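\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true, citecolor=red, linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}

\title[Support of Absolutely Irreducible Factors]{Exponentially Large Support in Every Absolutely Irreducible Factor of Lacunary Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every field, we construct polynomials in two variables with at most $m$ terms all of whose absolutely irreducible factors have at least $\exp(m^{1/4-o(1)})$ terms. Mishra recently obtained a bound of this kind for factors over $\mathbb Q$. His examples contain a cyclotomic factor, which splits into binomials over a larger field, and ours do not. The same bound holds in one variable over every Hilbertian field of characteristic zero, and over $\mathbb Q$ for polynomials without cyclotomic factors. In many variables, and with degree at most $m$, every irreducible factor can have $m^{\Omega(\log m)}$ terms. Finally, we show that the sparse factor conjecture for bounded individual degree is equivalent to the existence of just one sparse irreducible factor.
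\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A polynomial with few terms may have factors with very many. The usual example is $x^n-1=(x-1)(x^{n-1}+\cdots+1)$, in which the dense factor is accompanied by a binomial. It is natural to ask whether this is always so: does a sparse polynomial have at least one sparse irreducible factor, if we are free to enlarge the field of coefficients? We show that it need not. Every irreducible factor over the algebraic closure can be exponentially denser than the product.

For a polynomial $P$ in any number of variables, let $\supp(P)$ be the set of monomials occurring in $P$, and put $\nu(P)=|\supp(P)|$. For a nonconstant polynomial $F$ over a field $k$, put
\[
 \lambda_k(F)=\min\{\nu(G): G\mid F,\ G\text{ irreducible over }k\}.
\]
We write $\bar k$ for an algebraic closure of $k$. Thus $\lambda_{\bar k}(F)$ is the number of terms of the sparsest absolutely irreducible factor of $F$. It is at most two when $F$ has one variable, so the first case of interest is that of two variables.

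\begin{theorem}\label{thm:main}
There are absolute constants $c>0$ and $M$ with the following property. For every field $k$ and every $m\ge M$, there is a polynomial $F\in k[x,y]$ with $\nu(F)\le m$ which is the product of two absolutely irreducible polynomials in $k[x,y]$, each of degree one in $y$, and which satisfies
\begin{equation}\label{eq:main-all}
 \lambda_{\bar k}(F)>\exp\!\left(c\,\frac{m^{1/4}}{\log m}\right).
\end{equation}
If $k$ is infinite, the right-hand side may be replaced by
\begin{equation}\label{eq:main-infinite}
 E(m)=\exp\!\left(c\Bigl(\frac{m}{\log m}\Bigr)^{1/4}\right).
\end{equation}
\end{theorem}

Specializing $y$ gives results in one variable.

\begin{theorem}\label{thm:univariate}
The constants $c$ and $M$ can be chosen so that the following also hold for all $m\ge M$.
\begin{enumerate}
\item[(a)] If $k$ is a Hilbertian field of characteristic zero, there is $F\in k[x]$ with $\nu(F)\le m$ and $\lambda_k(F)>E(m)$.
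\item[(b)] There is an explicit $F\in\mathbb Z[x]$ with $\nu(F)\le m$ and $\lambda_{\mathbb Q}(F)>E(m)$ which has no zero on the unit circle. Its coefficients and exponents, written in binary, occupy $O(m^2)$ bits in total.
\end{enumerate}
\end{theorem}

Part (a) applies to fields containing all roots of unity, such as $\mathbb Q^{\mathrm{ab}}$ and $\mathbb C(t)$; see \cite{FriedJarden}. By part (b), no algorithm can write out even one irreducible factor of a lacunary integer polynomial in polynomial time, even if the input is promised to have no cyclotomic factor.

The polynomials above necessarily have exponentially large degree. With more variables, a superpolynomial bound holds already in small degree.

\begin{theorem}\label{thm:small-degree}
There is an absolute constant $c'>0$ such that, for every field $k$ and every sufficiently large $m$, there is a polynomial $F$ over $k$ in $O(\log m)$ variables, of total degree at most $m$, with $\nu(F)\le m$ and
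\[
 \lambda_k(F)=\lambda_{\bar k}(F)\ge m^{c'\log m}.
\]
\end{theorem}

The last result concerns polynomials of \emph{individual degree} at most $d$, that is, of degree at most $d$ in each variable. The sparse factor conjecture \cite{Volkovich,BSV} asserts that every factor of such a polynomial $f$ has at most $\nu(f)^{\tau(d)}$ terms, for some exponent $\tau(d)$ independent of the number of variables.

\begin{theorem}\label{thm:equivalence}
Let $k$ be a field, let $d\ge1$, and let $C,\sigma>0$. Suppose that $\lambda_k(F)\le C\nu(F)^\sigma$ for every nonconstant polynomial $F$ over $k$ of individual degree at most $d$, in any number of variables. Then, whenever such a polynomial $f$ is a product $gh$ of nonconstant polynomials over $k$,
\[
 \nu(g)\,\nu(h)\le\nu(f)^{2\sigma}.
\]
In particular, the sparse factor conjecture holds over $k$ if and only if, for each $d$, the sparsest irreducible factor satisfies a polynomial bound.
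\end{theorem}

\subsection{Previous Work on the Sparsest Factor}

Let $K(m)$ be the supremum of $\lambda_{\mathbb Q}(F)$ over all $F\in\mathbb Q[x]$ with $m$ terms. Schinzel asked whether $K(m)$ is finite, and this is unknown even for $m=3$. Choudhry and Schinzel \cite{CS} proved a lower bound of order $m^{1.22}$, and Bremner \cite{Bremner} improved the known bounds for small $m$. Mishra \cite{Mishra} then proved that
\[
 K(m)>\exp\bigl(c\sqrt{m/\log m}\bigr).
\]
His polynomials have the form $\Phi_NQ$, where $\Phi_N$ is a cyclotomic polynomial. They have linear factors over $\mathbb Q(e^{2\pi i/N})$, so the bound rests on the irreducibility of $\Phi_N$ over $\mathbb Q$.

Factors of this kind are the ones that the positive results in the subject set aside. Filaseta, Granville, and Schinzel \cite{FGS} bound the number of terms of the factors of an integer polynomial without reciprocal factors, in terms of its number of terms and its height. Amoroso and Sombra \cite{AS}, building on the toric Bertini theorem of Zannier and of Fuchs, Mantova, and Zannier \cite{FMZ}, treat the families $P(x^{a_1},\ldots,x^{a_n},y)$ with $P$ a fixed complex polynomial. For the members that have no factor in $x$ alone, their theorem bounds the number of terms of the irreducible factors independently of the $a_i$. Theorem~\ref{thm:main} shows that this bound can be as large as $\exp(m^{1/4-o(1)})$, already in degree two in $y$.

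In many variables, von zur Gathen and Kaltofen \cite{vzGK} showed that one factor of an $m$-term polynomial of degree at most $m$ can have $m^{\Omega(\log m)}$ terms. Their examples are built from $\prod_i(x_i^D-1)$ and also have the factors $x_i-1$. Theorem~\ref{thm:small-degree} gives the same order of growth for all factors at once. For individual degree $d$ in $n$ variables, Bhargava, Saraf, and Volkovich \cite{BSV} proved the upper bound $m^{O(d^2\log n)}$. In characteristic zero, Bhargava, Hu, and Shaaban \cite{BHS} recently found examples in which one factor has $m^{\Omega(d^{1/3}/\log d)}$ terms; these examples also have linear factors. By Theorem~\ref{thm:equivalence}, their lower bound for the exponent holds for the sparsest irreducible factor as well. We know of no earlier superpolynomial lower bound for $\lambda_{\bar k}$ in the literature.

We do not decide whether $K(m)$ is finite, nor whether the sparse factor conjecture is true. Our exponent $1/4$ is also smaller than Mishra's $1/2$, so we do not improve the lower bound for $K(m)$ itself, where cyclotomic factors are allowed.

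\subsection{The Obstacle Posed by a Common Factor}

There is a standard way to produce one dense irreducible factor, and it is used in \cite{Mishra}. If $GH_0$ and $GH_1$ are sparse and $H_0,H_1$ are coprime, then $G\cdot(H_0+zH_1)$ is sparse and its second factor is absolutely irreducible. This leaves the common factor $G$ untouched. If $G$ is a polynomial in one variable, it splits over $\bar k$.

To treat both factors in the same way, we need coprime $G_0,G_1$ and coprime $H_0,H_1$ such that all four entries of the rank-one matrix
\begin{equation}\label{eq:matrix}
 \begin{pmatrix}G_0H_0&G_0H_1\\ G_1H_0&G_1H_1\end{pmatrix}
\end{equation}
are sparse, although $G_0$ and $H_0$ are dense. The identity $x^n-1=(x-1)(x^{n-1}+\cdots+1)$ cannot supply this by itself. A complex multiple of $x^{n-1}+\cdots+1$ that is coprime to $x-1$ has at least $n$ terms, as one sees by reducing it modulo $x^n-1$.

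\subsection{An Overview of the Proof}

We spread the density of $G_0$ and $H_0$ over many small pieces. Take $r$ factorizations $W_a=U_aV_a$ and put
\[
 G=\Bigl(\prod_aU_a\Bigr)\Bigl(1+y\sum_a\frac1{U_a}\Bigr),\qquad
 H=\Bigl(\prod_aV_a\Bigr)\Bigl(1+z\sum_a\frac1{V_a}\Bigr).
\]
Each $U_a$ is missing from one summand of $G$, so no $U_a$ divides $G$. Likewise, no $V_a$ divides $H$. Yet in each summand of $GH$, all but at most two of the pairs $U_a,V_a$ occur together and multiply to $W_a$. Hence $GH$ is sparse provided that the individual pieces are sparse and the products of the $W_a$ are sparse.

If the $W_a$ involve disjoint sets of variables, their product has exponentially many terms in $r$. This is enough for Theorems~\ref{thm:small-degree} and~\ref{thm:equivalence}. For Theorem~\ref{thm:main}, we instead take all the $W_a$ to be polynomials in a single monomial. Let $N=p_1\cdots p_r$ be the product of the first $r$ primes. In characteristic zero we use
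\[
 W_a=x^N-2^{p_a},\qquad U_a=x^{N/p_a}-2.
\]
The product of the $W_a$ has only $r+1$ terms. The monomials $x^{N/p_a}$, however, are independent modulo powers of $x^N$. Consequently $\prod_aU_a$ and $\prod_aV_a$ have at least $2^r$ terms, while $GH$ has $O(r^4\log r)$.

The use of the monomials $x^{N/p}$ as independent variables goes back to Plaisted \cite{Plaisted} and is also central in \cite{Mishra}. The new ingredients are the two-sided construction of $G$ and $H$, and its combination with a different binomial $W_a$ for each prime. Section~\ref{sec:upper} shows that no matrix of the form \eqref{eq:matrix} can give more than singly exponential growth.

\section{Making Both Factors Absolutely Irreducible}\label{sec:two-sided}

Let $\mathbf x$ be a finite set of variables, and let $y,z$ be two further variables. Fix nonconstant polynomials $U_1,\ldots,U_r,V_1,\ldots,V_r\in k[\mathbf x]$, and put $W_a=U_aV_a$. Define
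\begin{equation}\label{eq:G-and-H}
\begin{aligned}
 G_0&=\prod_{a=1}^rU_a,& G_1&=\sum_{a=1}^r\prod_{b\ne a}U_b,& G&=G_0+yG_1,\\
 H_0&=\prod_{a=1}^rV_a,& H_1&=\sum_{a=1}^r\prod_{b\ne a}V_b,& H&=H_0+zH_1.
\end{aligned}
\end{equation}
Note that $\nu(G)\ge\nu(G_0)$ and $\nu(H)\ge\nu(H_0)$.

\subsection{Irreducibility}

\begin{lemma}\label{lem:irreducible}
If $U_1,\ldots,U_r$ are pairwise coprime in $\bar k[\mathbf x]$, then $G_1\ne0$, the polynomials $G_0$ and $G_1$ are coprime, and $G$ is absolutely irreducible. The same holds for $V_1,\ldots,V_r$ and $H_0,H_1,H$.
\end{lemma}

\begin{proof}
An irreducible factor $\pi\in\bar k[\mathbf x]$ of $G_0$ divides exactly one $U_a$. It therefore divides every summand of $G_1$ except the one indexed by $a$, so $\pi\nmid G_1$. Thus $G_0$ and $G_1$ are coprime. Since $G_0$ is nonconstant, it follows that $G_1\ne0$.

Hence $G$ has degree one in $y$. In any factorization of $G$ over $\bar k$, one factor is free of $y$. That factor divides both $G_0$ and $G_1$, and so it is constant.
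\end{proof}

\subsection{The support of the product}

\begin{lemma}\label{lem:count}
Suppose that $\prod_{a\in S}W_a$ has at most $\omega$ terms for every $S\subseteq\{1,\ldots,r\}$. Then
\begin{equation}\label{eq:count}
 \nu(GH)=\sum_{i,j\in\{0,1\}}\nu(G_iH_j)
 \le\omega\Bigl(1+\sum_{a=1}^r\nu(U_a)\Bigr)\Bigl(1+\sum_{a=1}^r\nu(V_a)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The equality holds because $G_iH_j$ is the coefficient of $y^iz^j$ in $GH$. Put $W=W_1\cdots W_r$. We have $G_1=G_0\sum_a1/U_a$ and $H_1=H_0\sum_b1/V_b$. Since $1/U_a=V_a/W_a$ and $1/V_b=U_b/W_b$, we obtain
\begin{align*}
 G_0H_0&=W,\qquad
 G_1H_0=\sum_aV_a\frac{W}{W_a},\qquad
 G_0H_1=\sum_bU_b\frac{W}{W_b},\\
 G_1H_1&=\sum_a\frac{W}{W_a}+\sum_{a\ne b}V_aU_b\frac{W}{W_aW_b}.
\end{align*}
The polynomial $W$ and each quotient displayed here have at most $\omega$ terms. The function $\nu$ is subadditive and submultiplicative. Therefore
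\[
 \nu(GH)\le\omega\Bigl(1+\sum_a\nu(V_a)+\sum_b\nu(U_b)+r+\sum_{a\ne b}\nu(V_a)\nu(U_b)\Bigr).
\]
Finally $r\le\sum_a\nu(V_a)\nu(U_a)$, which gives \eqref{eq:count}.
\end{proof}

\section{Construction Using Roots of a Single Monomial}\label{sec:construction}

Let $r\ge2$, let $p_1<\cdots<p_r$ be the first $r$ primes, and put
\[
 N=p_1\cdots p_r,\qquad \Sigma=p_1+\cdots+p_r,\qquad X=x^N,\qquad u_a=x^{N/p_a}.
\]
Thus $u_a^{p_a}=X$ for every $a$.

\subsection{Products that cannot cancel}

\begin{lemma}\label{lem:dense}
For each $a$, let $P_a\in k[u_a]$ have a nonzero constant term, and suppose that $P_a\notin k[X]$. Then $\nu(P_1\cdots P_r)\ge2^r$.
\end{lemma}

\begin{proof}
Write $P_a=\sum_{i=0}^{p_a-1}P_{a,i}(X)\,u_a^i$. By hypothesis, $P_{a,0}\ne0$ and $P_{a,i}\ne0$ for some $i>0$. In the expansion
\[
 P_1\cdots P_r=\sum_{i_1,\ldots,i_r}P_{1,i_1}(X)\cdots P_{r,i_r}(X)\;x^{\sum_ai_aN/p_a},
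\]
at least $2^r$ summands are therefore nonzero. All exponents in a given summand are congruent to $\sum_ai_aN/p_a$ modulo $N$. This residue class determines each $i_a$, because modulo $p_a$ it equals $i_aN/p_a$, and $N/p_a$ is prime to $p_a$. Hence distinct summands have disjoint supports.
\end{proof}

\subsection{One factorization for each prime}

Call a set $\Gamma\subset\bar k^\times$ of $e\ge1$ elements \emph{admissible} if $\prod_{\gamma\in\Gamma}(T-\gamma)\in k[T]$ and the $er$ elements
\[
 \gamma^{p_a}\qquad(\gamma\in\Gamma,\ 1\le a\le r)
\]
are distinct. In characteristic zero, $\Gamma=\{2\}$ is admissible. Sets with $e>1$ are needed only for finite fields. Given an admissible set, define
\begin{equation}\label{eq:pieces}
 U_a=\prod_{\gamma\in\Gamma}(u_a-\gamma),\qquad
 W_a=\prod_{\gamma\in\Gamma}(X-\gamma^{p_a}),\qquad
 V_a=\frac{W_a}{U_a}.
\end{equation}
The coefficients of $W_a$ are symmetric polynomials in the elements of $\Gamma$, so $W_a\in k[X]$. Since $u_a-\gamma$ divides $u_a^{p_a}-\gamma^{p_a}$, both $U_a$ and $V_a$ lie in $k[u_a]$. Their degrees in $u_a$ are $e$ and $e(p_a-1)$, respectively.

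\begin{proposition}\label{prop:construction}
Let $G\in k[x,y]$ and $H\in k[x,z]$ be defined by \eqref{eq:G-and-H} and \eqref{eq:pieces}. Then $\gcd(G_0,G_1)=\gcd(H_0,H_1)=1$, the polynomials $G$ and $H$ are absolutely irreducible, and
\begin{equation}\label{eq:construction}
 \nu(G_0)\ge2^r,\qquad\nu(H_0)\ge2^r,\qquad\nu(GH)\le12e^3r^2\Sigma.
\end{equation}
\end{proposition}

\begin{proof}
By admissibility, no two of the $W_a$ have a common zero in $\bar k$. Hence the $U_a$ are pairwise coprime, and so are the $V_a$. Lemma~\ref{lem:irreducible} gives the assertions on coprimality and irreducibility.

Next we check the hypotheses of Lemma~\ref{lem:dense}. Since $W_a(0)\ne0$, both $U_a$ and $V_a$ have nonzero constant terms. Suppose that $U_a=\psi(X)$ for a polynomial $\psi$. Then $\psi$ has degree $e/p_a<e$ and vanishes at the $e$ distinct elements $\gamma^{p_a}$, which is impossible. So $U_a\notin k[X]$. If $V_a$ were in $k[X]$, then $U_a=W_a/V_a$ would lie in $k(X)\cap k[x]=k[X]$. So $V_a\notin k[X]$ as well. Lemma~\ref{lem:dense} now gives the first two inequalities in \eqref{eq:construction}.

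Any product of distinct $W_a$ is a polynomial in $X$ of degree at most $er$. Also $\nu(U_a)\le e+1$ and $\nu(V_a)\le ep_a$. By Lemma~\ref{lem:count},
\[
 \nu(GH)\le(er+1)\bigl(1+r(e+1)\bigr)(1+e\Sigma)\le2er\cdot3er\cdot2e\Sigma.\qedhere
\]
\end{proof}

\section{Choosing the Parameters and Specializing to One Variable}

Chebyshev's estimate gives $p_r=O(r\log r)$, and hence
\begin{equation}\label{eq:Sigma}
 \Sigma=O(r^2\log r).
\end{equation}
All implied constants in this section are absolute.

\subsection{The theorem in two variables}

\begin{lemma}\label{lem:admissible}
If $k$ is infinite, there is an admissible set with $e=1$. If $k$ is finite, there is one with $e=O(\log r)$.
\end{lemma}

\begin{proof}
Only finitely many $\gamma\in k$ satisfy $\gamma^{p_a}=\gamma^{p_b}$ for some $a\ne b$. This proves the first assertion.

Now let $k=\mathbb F_q$, and let $e$ be the least positive integer with $q^{e/2}>p_r+1$. Then $e=O(\log r)$. Let $\gamma$ generate $\mathbb F_{q^e}^\times$, and let $\Gamma=\{\gamma^{q^i}:0\le i<e\}$ be its set of conjugates over $k$. Suppose that
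\[
 p_aq^i\equiv p_bq^j\pmod{q^e-1},\qquad 0\le i,j<e.
\]
After multiplying by a power of $q$, and interchanging the two sides if necessary, we have $p_aq^l\equiv p_b$ with $0\le l\le e/2$ and $l\equiv\pm(i-j)\pmod e$. Both sides are positive and at most $p_rq^{e/2}<q^e-1$, so they are equal. Since $p_b$ is prime, $l=0$ and $a=b$. Hence $i=j$, and $\Gamma$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Gamma$ from Lemma~\ref{lem:admissible} and $G,H$ from Proposition~\ref{prop:construction}. Put
\[
 F(x,y)=G(x,y)H(x,y).
\]
Both factors are absolutely irreducible and of degree one in $y$, so $\lambda_{\bar k}(F)\ge2^r$. Setting $z=y$ cannot increase the number of terms. By \eqref{eq:construction} and \eqref{eq:Sigma}, there is thus an absolute constant $C_0\ge1$ such that
\[
 \nu(F)\le\sum_{i,j}\nu(G_iH_j)\le
 \begin{cases}
 C_0r^4\log r&\text{if $k$ is infinite,}\\
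 C_0r^4(\log r)^4&\text{if $k$ is finite.}
 \end{cases}
\]
In these two cases choose, respectively,
\begin{equation}\label{eq:r}
 r=\left\lfloor\Bigl(\frac{m}{C_0\log m}\Bigr)^{1/4}\right\rfloor
 \qquad\text{and}\qquad
 r=\left\lfloor\frac{(m/C_0)^{1/4}}{\log m}\right\rfloor.
\end{equation}
For large $m$ we have $2\le r\le m$, and hence $\sum_{i,j}\nu(G_iH_j)\le m$. The bounds \eqref{eq:main-all} and \eqref{eq:main-infinite} follow from $\lambda_{\bar k}(F)\ge2^r$.
\end{proof}

\subsection{The theorem in one variable}

For the explicit specialization we use the absolute logarithmic Weil height $\mathrm h$. Write $\|P\|_1$ for the sum of the absolute values of the coefficients of $P$. If $A,B\in\mathbb Z[x]$ have degree at most $D$ and $B(\alpha)\ne0$, then the triangle inequality at each place gives
\begin{equation}\label{eq:height}
 \mathrm h\bigl(A(\alpha)/B(\alpha)\bigr)\le D\,\mathrm h(\alpha)+\log\max\{\|A\|_1,\|B\|_1\}.
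\end{equation}
We also need the following weak form of the main theorem of \cite{Dobrowolski}.

\begin{theorem}[Dobrowolski]\label{thm:Dobrowolski}
There is an absolute constant $c_1>0$ such that $\mathrm h(\alpha)\ge c_1D^{-2}$ for every nonzero algebraic number $\alpha$ of degree at most $D$ that is not a root of unity.
\end{theorem}

These two facts are combined below in a gap argument of the kind used by Lenstra \cite{Lenstra}.

\begin{proof}[Proof of Theorem~\ref{thm:univariate}]
Take $\Gamma=\{2\}$ and the first value of $r$ in \eqref{eq:r}. Then $\sum_{i,j}\nu(G_iH_j)\le m$ and $2^r>E(m)$. Let $(P_0,P_1)$ denote either $(G_0,G_1)$ or $(H_0,H_1)$. In both cases $P_0$ and $P_1$ are coprime polynomials in $\mathbb Z[x]$ of degree at most $D=rN$, with $P_0(0)\ne0$ and $\nu(P_0)\ge2^r$. Put $L=N^3$, so that $L>D$.

(a) The polynomial $P_0+Tx^LP_1$ is linear in $T$ and has coprime coefficients. It is therefore irreducible in $k[T,x]$ and, by Gauss's lemma, in $k(T)[x]$. Since $k$ is Hilbertian, there is $t\in k^\times$ for which both factors of
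\[
 F=(G_0+tx^LG_1)(H_0+tx^LH_1)
\]
are irreducible over $k$. Each has at least $2^r$ terms because $L>D$. Moreover $\nu(F)\le\sum_{i,j}\nu(G_iH_j)\le m$.

(b) Let $\ell$ be a prime with $r<\ell\le2r$, and put
\[
 F=(\ell x^LG_0+G_1)(\ell x^LH_0+H_1).
\]
As in (a), $\nu(F)\le m$ and each factor has at least $2^r$ terms. We show that $P=\ell x^LP_0+P_1$ has no zero on the unit circle, and that it is irreducible when $r$ is large.

If $|x|=1$, then $1\le|U_a(x)|\le3$, and so $|V_a(x)|\ge(2^{p_a}-1)/3\ge1$. Hence $|P_1(x)|\le r|P_0(x)|<\ell|P_0(x)|$, and $P(x)\ne0$. Also $P(0)\ne0$, since $G_1(0)=r(-2)^{r-1}$ and $H_1(0)>0$.

The polynomial $P_0$ is monic. So is $P_1$, because it is a sum of monic polynomials of distinct degrees. Suppose that $P$ is a product of two nonconstant polynomials in $\mathbb Z[x]$. The leading coefficient of $P$ is the prime $\ell$, so one of the factors, say $A$, may be taken monic. Modulo $\ell$, it divides the nonzero polynomial $P_1$. Thus $\deg A\le D$.

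Let $\alpha$ be a zero of $A$. We have seen that $\alpha$ is neither zero nor a root of unity. Since $P_0$ and $P_1$ are coprime, $P_0(\alpha)\ne0$, and
\[
 \alpha^L=-\frac{P_1(\alpha)}{\ell P_0(\alpha)}.
\]
Both $\|U_a\|_1$ and $\|V_a\|_1$ are at most $2^{p_a}$. Hence $\|P_0\|_1\le2^\Sigma$ and $\|P_1\|_1\le r2^\Sigma$. Now \eqref{eq:height} and Theorem~\ref{thm:Dobrowolski} give
\[
 c_1\frac{N^3-rN}{(rN)^2}\le(L-D)\,\mathrm h(\alpha)\le\log(2r\cdot2^\Sigma).
\]
For large $r$ this contradicts $N\ge2^r$ and \eqref{eq:Sigma}. So $P$ is irreducible.

Finally, the coefficients of $F$ are at most $(3r2^\Sigma)^2$ in absolute value, and its exponents are at most $4N^3$. Since $\log N\le\Sigma=O(m)$, each term occupies $O(m)$ bits.
\end{proof}

\section{Passing from One Dense Factor to All Factors}

We now apply Section~\ref{sec:two-sided} to copies of a single factorization in disjoint sets of variables. Exchanging the two factors in half of the copies makes $G$ and $H$ equally dense.

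\begin{proposition}\label{prop:transfer}
Let $f=gh$, where $g$ and $h$ are nonconstant polynomials over $k$ in $n$ variables, and let $f$ have individual degree at most $d$. For every $t\ge1$ there are absolutely irreducible polynomials $G,H$ over $k$, in $2tn+2$ variables altogether, such that $GH$ has individual degree at most $d$ and
\[
 \min\{\nu(G),\nu(H)\}\ge\bigl(\nu(g)\nu(h)\bigr)^t,\qquad
 \nu(GH)\le\nu(f)^{2t}\bigl(1+t\nu(g)+t\nu(h)\bigr)^2.
\]
\end{proposition}

\begin{proof}
Let $\mathbf x_1,\ldots,\mathbf x_{2t}$ be disjoint sets of $n$ variables. Put $r=2t$ and
\[
 (U_a,V_a)=\begin{cases}
 \bigl(g(\mathbf x_a),h(\mathbf x_a)\bigr)&\text{if }a\le t,\\
 \bigl(h(\mathbf x_a),g(\mathbf x_a)\bigr)&\text{if }a>t.
 \end{cases}
\]
Define $G$ and $H$ by \eqref{eq:G-and-H}. Nonzero polynomials in disjoint sets of variables are coprime, so $G$ and $H$ are absolutely irreducible by Lemma~\ref{lem:irreducible}. The number of terms is multiplicative for such polynomials. Hence $\nu(G_0)=\nu(H_0)=(\nu(g)\nu(h))^t$, and Lemma~\ref{lem:count} applies with $\omega=\nu(f)^{2t}$.

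The degree of $GH$ in a variable from $\mathbf x_a$ equals that of $U_aV_a=f(\mathbf x_a)$. Its degree in each of $y$ and $z$ is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small-degree}]
Put $t=\lfloor(\log_2m)/5\rfloor$. Apply Proposition~\ref{prop:transfer} with
\[
 f=x^{2^t}-1,\qquad g=x-1,\qquad h=1+x+\cdots+x^{2^t-1}.
\]
Then $F=GH$ has $2t+2$ variables. For large $m$,
\[
 \deg F\le(2t+2)2^t\le m,\qquad
 \nu(F)\le4^t(1+2t+t2^t)^2\le2^{5t}\le m.
\]
On the other hand, $\lambda_k(F)=\lambda_{\bar k}(F)\ge2^{t(t+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Apply the hypothesis to the product $GH$ in Proposition~\ref{prop:transfer}. Its only irreducible factors are $G$ and $H$, so
\[
 \bigl(\nu(g)\nu(h)\bigr)^t\le C\,\nu(f)^{2\sigma t}\bigl(1+t\nu(g)+t\nu(h)\bigr)^{2\sigma}.
\]
Taking $t$-th roots and letting $t\to\infty$ gives $\nu(g)\nu(h)\le\nu(f)^{2\sigma}$. The sparse factor conjecture for this $d$ follows, with $\tau(d)=\max\{1,2\sigma\}$. Conversely, a bound for every factor is in particular a bound for the sparsest irreducible one.
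\end{proof}

\section{A Singly Exponential Upper Bound for Separated Products}\label{sec:upper}

Proposition~\ref{prop:construction} produces $m$-term products $G(x,y)H(x,z)$ whose irreducible factors have at least $\exp(m^{1/4-o(1)})$ terms. For products of this form, the largest possible number of terms in a factor is in fact $\exp(m^{\Theta(1)})$. The proof of the upper bound passes to the universal ambient group of the set of exponents, a standard device in additive combinatorics \cite[Chapter~5]{TaoVu}.

\begin{proposition}\label{prop:upper}
Let $G=\sum_iG_i(x)y^i$ and $H=\sum_jH_j(x)z^j$ be polynomials over a field $k$, with $\gcd_iG_i=\gcd_jH_j=1$. If $\nu(GH)=m$, then
\[
 \max\{\nu(G),\nu(H)\}\le m(2m3^m+1)^m=\exp(O(m^2)).
\]
\end{proposition}

\begin{proof}
List the terms of $GH$ as $c_\alpha x^{n_\alpha}y^{i_\alpha}z^{j_\alpha}$ for $1\le\alpha\le m$. Let $\Lambda$ be the group of all $w\in\mathbb Z^m$ such that
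\[
 w_\alpha+w_\beta=w_{\alpha'}+w_{\beta'}\qquad\text{whenever}\qquad
 n_\alpha+n_\beta=n_{\alpha'}+n_{\beta'},
\]
and let $\rho\le m$ be its rank. The coefficient vector of each defining equation has Euclidean length less than $3$. By Cramer's rule and Hadamard's inequality, $\Lambda$ contains $\rho$ linearly independent vectors with entries at most $3^m$ in absolute value. It has a basis $w^{(1)},\ldots,w^{(\rho)}$ consisting of linear combinations of these vectors with coefficients in $[0,1]$. The entries of this basis are at most $B=m3^m$ in absolute value.

The vector $(n_\alpha)$ belongs to $\Lambda$, so it equals $\sum_lv_lw^{(l)}$ for some integers $v_l$. Let $R=k[t_1^{\pm1},\ldots,t_\rho^{\pm1}]$, and define $\phi\colon R\to k[x^{\pm1}]$ by $\phi(t_l)=x^{v_l}$. Put
\[
 \mu_\alpha=\prod_{l=1}^\rho t_l^{w^{(l)}_\alpha},\qquad
 \widetilde F_{ij}=\sum_{(i_\alpha,j_\alpha)=(i,j)}c_\alpha\mu_\alpha.
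\]
Then $\phi(\mu_\alpha)=x^{n_\alpha}$ and $\phi(\widetilde F_{ij})=G_iH_j$.

By the definition of $\Lambda$, the map $\phi$ is injective on the $k$-span of the products $\mu_\alpha\mu_\beta$. Every $2\times2$ minor of $(\widetilde F_{ij})$ lies in this span and is sent to zero. So the matrix $(\widetilde F_{ij})$ has rank one. Since $R$ is a unique factorization domain, there are $\widetilde G_i,\widetilde H_j\in R$ with $\widetilde F_{ij}=\widetilde G_i\widetilde H_j$.

Applying $\phi$, we find $\kappa\in k(x)^\times$ such that $\phi(\widetilde G_i)=\kappa G_i$ and $\phi(\widetilde H_j)=\kappa^{-1}H_j$ for all $i,j$. The two gcd hypotheses show that $\kappa$ and $\kappa^{-1}$ both lie in $k[x^{\pm1}]$. Hence $\kappa$ has a single term, and $\nu(G_i)\le\nu(\widetilde G_i)$.

The difference between the largest and smallest exponents of $t_l$ is additive under multiplication. It is at most $2B$ for each nonzero $\widetilde F_{ij}$, and hence for each nonzero $\widetilde G_i$. Thus $\nu(G_i)\le(2B+1)^m$. At most $m$ of the $G_i$ are nonzero, which proves the bound for $G$. The argument for $H$ is the same.
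\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
F. Amoroso and M. Sombra, \emph{Factorization of bivariate sparse polynomials}, Acta Arith. \textbf{191} (2019), 361--381.

\bibitem{BHS}
V. Bhargava, I. Hu, and A. Shaaban, \emph{On sparsity gaps in symmetric polynomial factors}, arXiv:2612.07697 (2026).

\bibitem{BSV}
V. Bhargava, S. Saraf, and I. Volkovich, \emph{Deterministic factorization of sparse polynomials with bounded individual degree}, J. ACM \textbf{67} (2020), no.~2, Article 8.

\bibitem{Bremner}
A. Bremner, \emph{On the number of terms in the irreducible factors of a rational polynomial}, Funct. Approx. Comment. Math. \textbf{63} (2020), 189--199.

\bibitem{CS}
A. Choudhry and A. Schinzel, \emph{On the number of terms in the irreducible factors of a polynomial over $\mathbb Q$}, Glasgow Math. J. \textbf{34} (1992), 11--15.

\bibitem{Dobrowolski}
E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

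\bibitem{FGS}
M. Filaseta, A. Granville, and A. Schinzel, \emph{Irreducibility and greatest common divisor algorithms for sparse polynomials}, in Number Theory and Polynomials, London Math. Soc. Lecture Note Ser. 352, Cambridge Univ. Press, 2008, 155--176.

\bibitem{FriedJarden}
M. D. Fried and M. Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem{FMZ}
C. Fuchs, V. Mantova, and U. Zannier, \emph{On fewnomials, integral points, and a toric version of Bertini's theorem}, J. Amer. Math. Soc. \textbf{31} (2018), 107--134.

\bibitem{vzGK}
J. von zur Gathen and E. Kaltofen, \emph{Factoring sparse multivariate polynomials}, J. Comput. System Sci. \textbf{31} (1985), 265--287.

\bibitem{Lenstra}
H. W. Lenstra, Jr., \emph{Finding small degree factors of lacunary polynomials}, in Number Theory in Progress, Vol.~1, de Gruyter, 1999, 267--276.

\bibitem{Mishra}
B. Mishra, \emph{Superpolynomially large support in every irreducible factor of lacunary polynomials}, arXiv preprint, September 2026.

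\bibitem{Plaisted}
D. A. Plaisted, \emph{Sparse complex polynomials and polynomial reducibility}, J. Comput. System Sci. \textbf{14} (1977), 210--221.

\bibitem{TaoVu}
T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge Univ. Press, 2006.

\bibitem{Volkovich}
I. Volkovich, \emph{On some computations on sparse polynomials}, in APPROX/RANDOM 2017, LIPIcs 81, Article 48.

\end{thebibliography}

\end{document}
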